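\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of the Biregularity Reduction\\ for Sidorenko's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Sidorenko's inequality for a bigraph $G$ bounds the density of $G$ in a
  bigraphon $W$ from below by a power of the edge density of $W$. By work of
  Szegedy and of Coregliano and Razborov, it holds for all $W$ as soon as it
  holds, up to a constant factor, for biregular $W$. We give a short,
  self-contained proof of this reduction. We discard the points of low degree,
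  weight each remaining point by its degree, and divide $W$ by the product of
  the two degrees. This yields an exactly biregular bigraphon, keeps at least a
  ninth of the edge density, and does not increase the density of any bigraph.
  The same proof covers the symmetric setting.
\end{abstract}

\section{Introduction}

Sidorenko~\cite{Sid91,Sid93} conjectured that the inequality
\begin{align}\label{eq:Sidorenko}
  t(G,W) & \geq t(\rho,W)^{e(G)}
\end{align}
holds for all bigraphs $G$ and all bigraphons $W$. Here a \emph{bigraph}
$G=(V_1,V_2,E)$ consists of two disjoint finite vertex sets and a set
$E\subseteq V_1\times V_2$ of $e(G)$ edges, and $\rho$ is a single edge. A
\emph{bigraphon} is a bounded, measurable, non-negative function $W$ on the
product of two probability spaces $(X,\mu)$ and $(Y,\nu)$, and
\begin{align}\label{eq:density}
  t(G,W) & \df \int_{X^{V_1}\times Y^{V_2}}
  \prod_{(v,w)\in E} W(x_v,y_w)\ d(\mu^{V_1}\otimes\nu^{V_2})(x,y).
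\end{align}
We call $G$ a \emph{Sidorenko bigraph} if no bigraphon
violates~\eqref{eq:Sidorenko}. A counterexample to the conjecture was recently
announced in~\cite{Ope26}, which leaves the problem of deciding which bigraphs
are Sidorenko.

A useful tool for this problem (see~\cite{CR21,CLM24} for applications) is that,
for each fixed $G$, one only has to check~\eqref{eq:Sidorenko} up to a constant
factor, and only when $W$ is \emph{biregular}. This means that both degree
functions
\begin{align*}
  x & \mapsto \int_Y W(x,y)\ d\nu(y), &
  y & \mapsto \int_X W(x,y)\ d\mu(x)
\end{align*}
are equal to $t(\rho,W)$ almost everywhere. The reduction is the main theorem of
Coregliano and Razborov~\cite[Theorem~3.1]{CR21}, and we know of two earlier
routes to it.

The first is due to Szegedy~\cite[Theorem~4]{Sze15}, who used entropy
maximization to reduce~\eqref{eq:Sidorenko} to finite hosts that are edge-vertex
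transitive. That conclusion is stronger than biregularity, and we do not recover
it. The symmetry comes from type classes, that is, from sequences with
prescribed letter frequencies in a high tensor power of a finite host. Li, Lin,
Liu and Zhang~\cite[Theorem~1.2]{LLLZ26} recently used type classes to find
regular subgraphs that capture the spectral radius. To treat a bigraphon in this
way, one has to approximate it by finite hosts and then estimate the number or
the sizes of the type classes.

The second route, taken in~\cite{CR21}, works with bigraphons directly and
builds on the approximate regularization of Conlon, Kim, Lee and
Lee~\cite[Lemmas~3.3 and~3.4]{CKLL18}. It transforms $W$ five times: two changes
of measure bound the degrees from above, a deletion process bounds them from
below, and two more changes of measure make them constant. The hardest part is
to show that a fixed proportion of each space survives the deletion, and this is
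what the upper bounds are for.

Our observation is that the size of the surviving sets does not matter. We
delete first, with a fixed threshold and with all degrees computed in the
\emph{original} measures, and we keep track only of the integral of $W$. A
single change of measure then makes both sides exactly regular. The resulting
proof needs no upper bound on degrees, no bound on the length of the deletion
process, no finite approximation and no type classes. Its only estimates are a
telescoping sum and the fact that a product of numbers in $[0,1]$ is at most
$1$.

The individual operations are known. The deletion is the classical argument that
finds, in any graph, a subgraph whose minimum degree is at least half the
original average degree~\cite[Proposition~1.2.2]{Die17}; variants of it appear
in~\cite[Lemma~3.4]{CKLL18} and~\cite[Lemma~5.2]{CR21}. The change of measure is
an untruncated, two-sided form of the one in~\cite[Lemmas~4.2 and~8.1]{CR21},
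which can be viewed as a continuous version of Fox's vertex splitting
(see~\cite{KLL16}). As in~\cite{CR21}, constants are removed at the end by the
tensor power trick~\cite[Remark~2]{Sid91}. What is new is the way the first two
operations are combined.

\medskip

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} contains
the statements. The deletion is carried out in Section~\ref{sec:mainlemma}, and
the proof is completed in Section~\ref{sec:biregularity}.
Section~\ref{sec:symmetric} treats graphons, and Section~\ref{sec:conclusion}
closes with a question.

\section{Preliminaries}
\label{sec:prelim}

For a bigraph $G=(V_1,V_2,E)$, we write $v(G)$ for the number of vertices and
$d_G(v)$ for the degree of a vertex $v$. Products of probability spaces carry
the product $\sigma$-algebra, so that integrating out one variable of a
bigraphon gives a measurable function defined everywhere. We make no other
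assumption on the spaces, and we set $\RR_+\df[0,\infty)$.

The \emph{$k$th tensor power} of $W\colon X\times Y\to\RR_+$ is the bigraphon
over $(X^k,\mu^k)$ and $(Y^k,\nu^k)$ given by
$W^{\otimes k}(x,y)\df\prod_{i=1}^k W(x_i,y_i)$. By~\eqref{eq:density} and
Fubini's Theorem, removing isolated vertices from $G$ does not affect $t(G,W)$,
and for $\lambda>0$ and $k\geq 1$ we have
\begin{align}\label{eq:basic}
  t(G,\lambda W) & = \lambda^{e(G)}\cdot t(G,W), &
  t(G,W^{\otimes k}) & = t(G,W)^k.
\end{align}

\section{Main results}
\label{sec:results}

Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem~3.1]{CR21}}]\label{thm:biregularity}
  Suppose that a bigraph $G$ and a constant $c_G>0$ satisfy
  $t(G,W)\geq c_G\cdot t(\rho,W)^{e(G)}$ whenever $W$ is a biregular bigraphon.
  Then $t(G,W)\geq t(\rho,W)^{e(G)}$ for all bigraphons $W$.
\end{theorem}

We obtain it from a regularization that loses only an absolute constant.

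\begin{theorem}\label{thm:regularization}
  For every bigraphon $W$ there is a biregular bigraphon $W'$ such that
  \begin{enumerate}
  \item $t(\rho,W')\geq t(\rho,W)/9$;
    \label{it:edge}
  \item $t(G,W')\leq t(G,W)$ for every bigraph $G$.
    \label{it:G}
  \end{enumerate}
\end{theorem}

If we rescale $W'$ to have the same edge density as $W$, then the density of $G$
in it is at most $9^{e(G)}\cdot t(G,W)$. The corresponding factor in~\cite{CR21}
is $1025^{2e(G)}\cdot 2^{3v(G)+3e(G)}$.

\section{The main lemma}
\label{sec:mainlemma}

It is convenient to scale the edge density to $3$. Deleting points of degree
less than $1$ then costs at most one unit on each side, and one unit is left.

\begin{lemma}\label{lem:main}
  Let $W$ be a bigraphon over $(X,\mu)$ and $(Y,\nu)$ with $t(\rho,W)=3$. There
  are measurable sets $A\subseteq X$ and $B\subseteq Y$ such that, for all
  $x\in A$ and $y\in B$, each of the numbers
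  \begin{gather*}
    a(x) \df \int_B W(x,\cdot)\ d\nu, \qquad
    b(y) \df \int_A W(\cdot,y)\ d\mu, \\
    m \df \int_{A\times B} W\ d(\mu\otimes\nu)
  \end{gather*}
  is at least $1$.
\end{lemma}

\begin{proof}
  Starting from $A_0\df X$ and $B_0\df Y$, define
  \begin{align*}
    A_{n+1} & \df
    \left\{x\in A_n \;\middle\vert\; \int_{B_n} W(x,\cdot)\ d\nu\geq 1\right\},
    \\
    B_{n+1} & \df
    \left\{y\in B_n \;\middle\vert\; \int_{A_n} W(\cdot,y)\ d\mu\geq 1\right\},
  \end{align*}
  and let $A\df\bigcap_n A_n$ and $B\df\bigcap_n B_n$. If $x\in A$, then
  $\int_{B_n} W(x,\cdot)\ d\nu\geq 1$ for all $n$, so $a(x)\geq 1$ by dominated
  convergence. Likewise $b(y)\geq 1$ for $y\in B$.

  Every pair outside $A\times B$ leaves $A_n\times B_n$ at some step, and so
  lies in $(A_n\setminus A_{n+1})\times B_n$ or in
  $A_n\times(B_n\setminus B_{n+1})$ for some $n$. By the definition of $A_{n+1}$
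  and $B_{n+1}$, the integrals of $W$ over these two rectangles are at most
  $\mu(A_n\setminus A_{n+1})$ and $\nu(B_n\setminus B_{n+1})$, respectively.
  Hence
  \[
    3-m \leq \sum_{n\geq 0}
    \bigl(\mu(A_n\setminus A_{n+1}) + \nu(B_n\setminus B_{n+1})\bigr) \leq 2.
    \qedhere
  \]
\end{proof}

\section{Biregularity}
\label{sec:biregularity}

We now weight the surviving points by their degrees.

\begin{proof}[Proof of Theorem~\ref{thm:regularization}]
  A bigraphon of edge density $0$ is already biregular and can serve as its own
  $W'$. By~\eqref{eq:basic}, both conclusions are unaffected when $W$ and $W'$
  are multiplied by the same positive constant, so we may assume that
  $t(\rho,W)=3$. Take $A$, $B$, $a$, $b$ and $m$ from Lemma~\ref{lem:main}, and
  define on $A$, $B$ and $A\times B$, respectively,
  \begin{align*}
    d\mu' & \df \frac{a}{m}\ d\mu, &
    d\nu' & \df \frac{b}{m}\ d\nu, &
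    W'(x,y) & \df \frac{W(x,y)}{a(x)\,b(y)}.
  \end{align*}
  Both $\mu'$ and $\nu'$ are probability measures, because
  $\int_A a\ d\mu=\int_B b\ d\nu=m$, and $W'\leq W$ is bounded. Thus $W'$ is a
  bigraphon over $(A,\mu')$ and $(B,\nu')$.

  For every $x\in A$ we have
  \begin{align*}
    \int_B W'(x,\cdot)\ d\nu'
    & = \frac{1}{m\cdot a(x)}\int_B W(x,\cdot)\ d\nu = \frac{1}{m},
  \end{align*}
  and in the same way every $y\in B$ has degree $1/m$. So $W'$ is biregular with
  $t(\rho,W')=1/m$. Since $m\leq t(\rho,W)=3$, this proves item~\ref{it:edge}.

  For item~\ref{it:G}, we may assume that $G=(V_1,V_2,E)$ has no isolated
  vertices. Substituting the definitions into~\eqref{eq:density} gives
  \begin{align*}
    t(G,W') & = \int_{A^{V_1}\times B^{V_2}}
    \frac{\prod_{(v,w)\in E} W(x_v,y_w)\ d(\mu^{V_1}\otimes\nu^{V_2})(x,y)}
    {m^{v(G)}\prod_{v\in V_1} a(x_v)^{d_G(v)-1}
      \prod_{w\in V_2} b(y_w)^{d_G(w)-1}}.
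  \end{align*}
  Every factor in the denominator is at least $1$, so $t(G,W')\leq t(G,W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biregularity}]
  Let $W$ be any bigraphon and let $k\geq 1$. Applying
  Theorem~\ref{thm:regularization} to $W^{\otimes k}$, we get a biregular
  bigraphon $W_k$ with
  \begin{align*}
    t(G,W)^k & \geq t(G,W_k) \geq c_G\cdot t(\rho,W_k)^{e(G)}
    \geq \frac{c_G}{9^{e(G)}}\cdot t(\rho,W)^{k\cdot e(G)},
  \end{align*}
  where the outer inequalities use~\eqref{eq:basic} and the middle one is the
  hypothesis. Take $k$th roots and let $k\to\infty$.
\end{proof}

\section{The symmetric setting}
\label{sec:symmetric}

We call a bigraphon a \emph{graphon} if its two spaces coincide and
$W(x,y)=W(y,x)$ for all $x$ and $y$. A biregular graphon is called
\emph{regular}. Our construction treats the two sides alike, so it also proves
the symmetric reduction.

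\begin{theorem}[{\cite[Theorem~8.2]{CR21}}]\label{thm:regularity}
  Suppose that a bigraph $G$ and a constant $c_G>0$ satisfy
  $t(G,W)\geq c_G\cdot t(\rho,W)^{e(G)}$ whenever $W$ is a regular graphon. Then
  $t(G,W)\geq t(\rho,W)^{e(G)}$ for all graphons $W$.
\end{theorem}

\begin{proof}
  When $W$ is a graphon, induction gives $A_n=B_n$ in the proof of
  Lemma~\ref{lem:main}. Hence $A=B$, $a=b$ and $\mu'=\nu'$, and the bigraphon
  $W'$ built in the proof of Theorem~\ref{thm:regularization} is a regular
  graphon. Tensor powers of graphons are graphons, so the proof of
  Theorem~\ref{thm:biregularity} applies unchanged.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

One deletion process and one change of measure suffice to make a bigraphon
biregular without increasing any density, at the price of a factor of at most
$9$ in the edge density. We have not tried to optimize this factor. If every
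bigraph were Sidorenko, the constant bigraphon $W'=t(\rho,W)$ would achieve the
factor $1$. In view of~\cite{Ope26} this choice does not always work, which
suggests the following.

\begin{question}
  What is the infimum of the constants that can replace $9$ in
  Theorem~\ref{thm:regularization}? In particular, is it greater than $1$?
\end{question}

\end{document}
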